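\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theo}[lem]{Theorem}
\newenvironment{pf}{\noindent{\bf Proof}:\quad}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\LARGE Bifurcation diagrams of dispersive waves}\\[6pt]
{\LARGE with polynomial initial data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The Whitham equations describe the oscillatory zones that form in solutions of the Korteweg--de Vries equation with small dispersion. Their bifurcation diagram separates the domains of the $(x,t)$ plane with different numbers of phases. Grava obtained it, partly numerically, for a one-parameter family of quintic initial data. We treat polynomial data of every odd degree $2N+1$. We prove that the diagram is a single curve with at most $2N-1$ points of gradient catastrophe and at most $(N-1)(2N-1)$ crossings. Both bounds are attained, and the times of the catastrophes can form any up-down sequence. For quintic data we classify all diagrams, with exact thresholds. The main tool is a Rolle theorem for the Lax--Levermore variational conditions.
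\end{abstract}

\section{Introduction}

Consider the Korteweg--de Vries (KdV) equation
\begin{equation}
u_t+6uu_x+\epsilon^2u_{xxx}=0
\end{equation}
with small $\epsilon$ and decreasing initial data, whose inverse function we write as $x=f(u)$. The formal limit $\epsilon=0$ is the Burgers equation. It is solved by $x=6tu+f(u)$ until the slope becomes infinite, and from then on the KdV solution oscillates. Gurevich and Pitaevskii \cite{GP} modelled the oscillations by a periodic wave whose parameters obey Whitham's equations. In the theory of Lax and Levermore \cite{LL} and Venakides \cite{V}, the $(x,t)$ plane splits into domains in which the solution is a modulated wave with $g$ phases. Its parameters $u_1>\dots>u_{2g+1}$ solve the Whitham equations of genus $g$ \cite{FFM},
\begin{equation}\label{whitham}
\partial_tu_i+\lambda_i(u_1,\dots,u_{2g+1})\,\partial_xu_i=0 .
\end{equation}
The boundaries of these domains form the \emph{bifurcation diagram}. It consists of leading edges, where $u_{2j-1}=u_{2j}$, and trailing edges, where $u_{2j}=u_{2j+1}$. Edges begin and end at points of gradient catastrophe.

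For cubic data the diagram is a cusp, computed by Potemin \cite{P}. Tian \cite{Ti} proved that it remains a cusp when $f'''<0$. Grava \cite{G1} studied the next case,
\begin{equation}\label{family}
f(u)=-u^3-cu^4-u^5,\qquad c^2\le 15/4 ,
\end{equation}
by means of Dubrovin's variational principle \cite{Du}. She found that the diagram changes type at four values of $c$. Several steps of that analysis, including the catastrophes of the one-phase solution, rest on numerical computation.

For more general data, Grava \cite{G2} proved that the genus is at most $N$ when $f^{(2N+1)}<0$. Grava and Tian \cite{GT} and Grava \cite{G3} analysed how a phase is generated and how it disappears. For the related problem of equilibrium measures in a polynomial field, Mart\'{\i}nez-Finkelshtein, Orive and Rakhmanov \cite{MOR} studied the transitions along one parameter, with a detailed treatment of quartic fields. We know of no earlier sharp bound on the number of catastrophes for $N\ge2$, and of no global description of the diagram beyond degree five.

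We prove the following for polynomial data of degree $2N+1$.
\begin{enumerate}
\item The diagram is a single curve. It has $2n-1$ points of gradient catastrophe, where $n\le N$, and along the curve these are alternately births and extinctions. No two edges cross twice, and there are at most $(n-1)(2n-1)$ crossings (Theorems \ref{curve} and \ref{cross}). The same holds for polynomials of any degree with $f^{(2N+1)}<0$.
\item For generic data, the numbers of double leading, double trailing and leading-trailing edges satisfy $\delta_{LL}+\delta_{TT}-\delta_{LT}=n-1$ (Theorem \ref{formula}).
\item Both bounds are attained in every degree. The times of the $2N-1$ catastrophes obey no constraint other than $t_1<t_2>t_3<\dots>t_{2N-1}$ (Theorem \ref{sharp}).
\item For an arbitrary quintic the diagram has one of four generic types, separated by four explicit values of one invariant (Theorem \ref{quintic}). This proves the classification in \cite{G1}.
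\end{enumerate}

The method is to attach to the data a chain of functions $D_0,D_1,\dots$ which play the role of Taylor coefficients. They depend nonlinearly on the data, but they obey Rolle's theorem. The function $D_0$ gives the multivalued Whitham profile, $D_1$ parametrizes the diagram, and the sign changes of $D_2$ are the catastrophes. Statements 2 and 3 are modelled on two classical results: the formula of Fabricius-Bjerre for double tangents \cite{FB}, and Davis's theorem on polynomials with prescribed extrema \cite{Da}.

Sec.~2 sets up the variational conditions and defines multiplicities. Sec.~3 constructs the functions $D_k$. Sec.~4 applies them to the bifurcation diagrams.

\section{Preliminaries on the Whitham equations}

Let $f$ be a real polynomial of odd degree $d\ge3$. After rescaling $x$ and $t$ we may take its leading coefficient to be $-1$. We let $t$ range over $\R$. Adding a linear term to $f$ only shifts $x$ and $t$, so monotonicity of $f$ need not be assumed. All parameters are contained in
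\begin{equation}\label{phi}
\phi(u)=x-6tu-f(u).
\end{equation}
The letters $\phi,\psi$ always denote real monic polynomials of degree $d$. For a real polynomial $\chi=\sum\chi_ku^k$ put $\|\chi\|=\max|\chi_k|$ and
\begin{equation}
\cf_\chi(z)=\int_0^z\frac{\chi(\xi)\,d\xi}{\sqrt{z-\xi}}=\sum_kB_k\chi_kz^{k+1/2},\qquad
B_k=\frac{\sqrt\pi\,k!}{\Gamma(k+\frac32)} .
\end{equation}
We write $C_k=(k+\frac12)B_k$, $z=r+iy$ and $\C_+=\{y>0\}$.

Given $u_1>\dots>u_{2g+1}$, let $\mu^2=\prod(z-u_i)$ and
\[
E=(-\infty,u_{2g+1}]\cup[u_{2g},u_{2g-1}]\cup\dots\cup[u_2,u_1].
\]
The components of $E$ are the \emph{bands}, and those of $\R\setminus E$ are the \emph{gaps}. There is a unique polynomial $P$ such that $P/\mu=\cf_\chi'+O(z^{-3/2})$ and $P/\mu$ has zero integral over each bounded gap. Put
\[
L_E[\chi](z)=\re\int_{u_1}^z\frac{P(\zeta)}{\mu(\zeta)}\,d\zeta .
\]
This function is continuous in $\C$, harmonic off $E$ and zero on $E$. Near infinity it is the real part of $\cf_\chi$ plus a real series in $z^{-1/2},z^{-3/2},\dots$.

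For $\chi=\phi$, the differential $P\,dz/\mu$ is twice the differential $\Omega_g=x\,dp_g-t\,dq_g-ds_g$ of \cite{G1}. The equations $P(u_i)=0$ are the hodograph equations of Tsarev and Krichever \cite{Ts,K}. Their nondegenerate solutions $u_i(x,t)$ satisfy (\ref{whitham}).

\subsection{Variational conditions}

The genus is selected by the Lax--Levermore conditions, which we use in the following form. Find a continuous function $H$ on $\C$, even in $y$, harmonic in $\C_+$ and $C^1$ on $\overline{\C_+}$, such that
\begin{gather}
H\ge0,\qquad H_y\le0,\qquad HH_y=0\qquad\text{at }y=0+,\label{V1}\\
H-\re\cf_\phi\to0\qquad\text{as }z\to\infty .\label{V2}
\end{gather}
This is a thin obstacle problem with data at infinity. Its existence theory and the polynomial $S_\phi$ below appear in \cite{SY,LY}, and part (c) below is a differentiation formula of the type found in \cite{LL,BR}. We prove what we need.

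\begin{prop}\label{exist}
Problem (\ref{V1})--(\ref{V2}) has a unique solution $H=H_\phi$.
\begin{itemize}
\item[(a)] $S_\phi=(H_r-iH_y)^2$ is a real polynomial of degree $2d-1$. If $E_\phi$ is the closure of $\{r:S_\phi(r)<0\}$, then $H_\phi=L_{E_\phi}[\phi]$, and the endpoints of $E_\phi$ satisfy the hodograph equations.
\item[(b)] The polynomial $S_\phi$, and $H_\phi$ on compact sets, are locally Lipschitz functions of $\phi$.
\item[(c)] If $\varepsilon_j=\|\phi_j-\phi\|\to0$ and $(\phi_j-\phi)/\varepsilon_j\to\chi$, then $(H_{\phi_j}-H_\phi)/\varepsilon_j\to L_{E_\phi}[\chi]$ in $\C_+$.
\end{itemize}
\end{prop}

\begin{pf}
A function satisfying (\ref{V1}) is superharmonic, and it is harmonic near the real points where it is positive. So for two such functions
\begin{equation}\label{sub}
(H-\tilde H)^+\ \text{is subharmonic in }\C .
\end{equation}
This gives uniqueness.

If $\phi(u_1)=0$, the function $\re\int_{u_1}^z\phi(\xi)(z-\xi)^{-1/2}d\xi$ is a solution provided that
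\begin{equation}\label{g0}
\phi\ge0\ \text{ on }(u_1,\infty),\qquad
\int_0^1\phi'\big(r+\tau(u_1-r)\big)\frac{d\tau}{\sqrt\tau}\ge0\ \text{ for }r\le u_1 .
\end{equation}
These inequalities are strict for $u^d\pm1$ and persist under small changes of the lower coefficients. By scaling they hold for $\phi\pm C$ when $C$ is large, with one $C$ for all $\phi$ in a bounded set. The corresponding solutions satisfy $H^-\le H^+$ by (\ref{sub}). Choose $\rho$ so that $H^+=0$ on $E_0=(-\infty,-\rho]$ and $H^->0$ on $[\rho,\infty)$. Let $\omega$ be the harmonic measure of the circle $|z|=\rho$ in $\{|z|>\rho\}\setminus E_0$. It tends to zero at infinity.

Put $h=(H^++H^-)/2$, which satisfies (\ref{V2}). The problem (\ref{V1}) in the disc $|z|<R$ with boundary values $h$ has a solution $H_R$. Its $C^{1,\alpha}$ norm on a half-disc is controlled by its supremum on a larger disc, for some $\alpha>0$ \cite[Ch.~9]{PSU}. By comparison $H^-\le H_R\le H^+$. Hence $H_R-h$ is harmonic in the slit annulus and zero on the slit, and $|H_R-h|\le{\rm const}\cdot\omega$ there, uniformly in $R$. A subsequence converges to a solution $H$ as $R\to\infty$.

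(a) Reflection in the variable $\sqrt z$ shows that $H_r-iH_y=\cf_\phi'+O(z^{-3/2})$. By (\ref{V1}), $H_rH_y=0$ on $\R$. So $S_\phi$ is real on $\R$, extends to an entire function, and is a polynomial. Where $S_\phi>0$ we have $H_y=0$, and where $S_\phi<0$ we have $H=0$. The maximum principle gives $H=L_{E_\phi}[\phi]$. Since $P/\mu=H_r-iH_y$ is bounded near $u_i$, we get $P(u_i)=0$.

(b) Let $\chi=\psi-\phi$ and $w=H_\psi-H_\phi$, with $\phi,\psi$ in a bounded set. For a suitable constant $C'$ the function $b=L_{E_0}[\chi]+C'\|\chi\|\re\sqrt{z+\rho}$ is nonnegative on $[-\rho,\rho]$. Then $w-b$ is subharmonic where it is positive, and its upper limit at infinity is at most zero. So $w\le b$. Exchanging $\phi$ and $\psi$ gives $w=O(\|\chi\|)$ on compact sets. The gradient estimate on a disc in $\C_+$ gives the bound for $S_\psi-S_\phi$. The maximum principle also gives $|w-L_{E_0}[\chi]|\le{\rm const}\cdot\|\chi\|\,\omega$ for $|z|\ge\rho$.

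(c) Let $Z$ be the set of real zeros of $S_\phi$. On compact subsets of $\R\setminus Z$, the polynomial $S_{\phi_j}$ eventually has the sign of $S_\phi$. There the quotients extend harmonically from $\C_+$ by even or odd reflection. By (b), every subsequence has a further subsequence converging off $Z$. The limit is locally bounded, is harmonic off $E_\phi\cup Z$, and vanishes continuously on $E_\phi\setminus Z$. Its difference from $L_{E_\phi}[\chi]$ tends to zero at infinity. As $Z$ is finite, the maximum principle shows that this difference is zero.
\end{pf}

\begin{rem}\rm
This is the solution studied in \cite{G1}. Indeed, $H_\phi\ge L_E[\phi]$ for every $E$, by the maximum principle. By the bilinear relations, the coefficient of $z^{-1/2}$ in $L_E[\phi]$ is a negative multiple of Dubrovin's functional at $E$. So $E_\phi$ is the absolute minimizer of that functional.
\end{rem}

By uniqueness, $\phi(u+v)$ has the solution $H_\phi(z+v)$. For $\lambda>0$, the polynomial $\phi^\lambda(u)=\lambda^{-d}\phi(\lambda u)$ has the solution $\lambda^{-d-1/2}H_\phi(\lambda z)$.

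\subsection{Edges and points of gradient catastrophe}

Let $v\in\R$. In $\overline{\C_+}$ near $v$, Proposition \ref{exist}(a) gives
\begin{equation}\label{local}
H_\phi(z)=\re\big[\eta\,(z-v)^\kappa A(z)\big].
\end{equation}
Here $A$ is holomorphic and real on $\R$, with $A(v)>0$. We have $\eta=1$ if a gap lies immediately to the right of $v$, and $\eta=i$ if a band does. We put $s=+$ in the first case and $s=-$ in the second. If $H_\phi(v)>0$ then $\kappa=0$. Otherwise $2\kappa-2$ is the order of $S_\phi$ at $v$.

The inequalities (\ref{V1}) to the left of $v$ leave only the following possibilities, which define an integer $m=m_\phi(v)\ge0$:
\begin{center}
\begin{tabular}{llll}
$v$ in a gap & $\kappa=m$ & $m$ even & $s=+$\\
$v$ inside a band & $\kappa=m+1$ & $m$ even & $s=-$\\
$v=u_i$ & $\kappa=m+\frac12$ & $m$ odd & $s=(-1)^{i+1}$
\end{tabular}
\end{center}
We call $m$ the \emph{multiplicity} and $(m,s)$ the \emph{type} of $\phi$ at $v$. For example, $(u-v)^d$ has type $(d,+)$ at $v$. The table shows that for each integer $l\ge-\min(m,1)$,
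\begin{equation}\label{angular}
\re\big(\eta e^{i(\kappa+l)\vartheta}\big)\ \text{changes sign $m+l$ times on }(0,\pi),\ \text{starting with the sign }s .
\end{equation}

Type $(2,+)$ is a band shrunk to a point, that is, a \emph{leading edge}. Type $(2,-)$ is a closed gap, a \emph{trailing edge}. An odd multiplicity $m\ge3$ at $u_i$ means that the hodograph equations degenerate there. This is a \emph{gradient catastrophe} on the branch $u_i$. The \emph{bifurcation diagram} $\cb$ is the set of $(x,t)$ for which (\ref{phi}) has a point with $m\ge2$.

\begin{lem}\label{semi}
Let $\phi_j\to\phi$, $v_j\to v$ and $m_{\phi_j}(v_j)\ge k$. Then $m_\phi(v)\ge k$. If $m_\phi(v)=k$, then for large $j$ the type of $\phi_j$ at $v_j$ is that of $\phi$ at $v$.
\end{lem}

\begin{pf}
The two types with $m=0$ are given by the open conditions $H_\phi(v)>0$ and $S_\phi(v)<0$. Let $k\ge1$. Then $H_\phi(v)=0$, and $\kappa_j\le\kappa$ for large $j$, because $S_{\phi_j}\to S_\phi$. This gives the first statement.

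Let $m_\phi(v)=k$. If $\kappa_j=\kappa$, the signs agree for large $j$, since $s$ is the sign of the first nonzero Taylor coefficient of $S_\phi$. The only other case is $k$ even, $\kappa=k+1$, $\kappa_j=k$. Then $v_j$ lies in a gap which shrinks to $v$. The polynomial $S_{\phi_j}$ has a zero of order $2k-2$ at $v_j$, a zero at each end of the gap, and a double zero at a maximum of $H_{\phi_j}$ in the gap. This is impossible, since $S_\phi$ has order $2k$ at $v$.
\end{pf}

\section{Study of the phase transition boundaries}

\subsection{Comparison of two solutions}

A \emph{spoke} is a short open segment in $\C_+$ with one end, its foot, on $\R$. We order spokes by their feet from right to left. Spokes with a common foot are ordered by increasing argument.

\begin{lem}\label{nodal}
Let $\chi=au^k+\dots$ with $a\ne0$, and let $w$ be either $H_{\phi+\chi}-H_\phi$ (with $k<d$) or $L_E[\chi]$. Suppose that $w$ has constant, alternating signs on spokes $\ell_0,\dots,\ell_j$, taken in this order. Then $j\le k$. If $j=k$, the sign on $\ell_0$ is $\sgn a$.
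\end{lem}

\begin{pf}
Both $w^+$ and $w^-$ are subharmonic in $\C$, so every component of $\{w\ne0\}$ is unbounded. Since $w$ is even in $y$, each $\ell_i$ can be continued within $\C_+\cap\{w\ne0\}$ to a simple arc ending on a large half-circle. Consecutive arcs carry opposite signs, so they can meet only at a common foot. Their ends therefore lie on the half-circle in order of increasing argument. There $w$ has the signs of a small perturbation of $a\cos(k+\frac12)\vartheta$. It changes sign exactly $k$ times on $(0,\pi)$, starting with $\sgn a$.
\end{pf}

\begin{lem}\label{compare}
Let $\psi-\phi=au^j+\dots$ with $a\neq0$, and let $m_\phi(v),m_\psi(v)\ge k$. Then $j\ge k$. If $j=k$ and $m_\phi(v)>k$, then $\psi$ has type $(k,\sgn a)$ at $v$.
\end{lem}

\begin{pf}
Let $k\ge1$. By (\ref{local}), the leading term of $w=H_\psi-H_\phi$ at $v$ is $\re[b(z-v)^\kappa]$, where either $\kappa>k$, or $\kappa=k$ and $b$ is real. In both cases $w$ alternates on $k+1$ spokes with foot $v$. So $j\ge k$ by Lemma \ref{nodal}.

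Now let $j=k\ge0$ and $m_\phi(v)>k$. The first statement, applied to $k+1$, gives $m_\psi(v)=k$. The leading term of $w$ is then that of $H_\psi$. The sign follows from (\ref{angular}) and Lemma \ref{nodal}.
\end{pf}

\begin{prop}\label{reduce}
For every $\phi$, every $v$ and $0\le k\le d$, there is exactly one polynomial $\psi=[\phi]_{k,v}$ with $\deg(\psi-\phi)<k$ and $m_\psi(v)\ge k$. It depends continuously on $(\phi,v)$.
\end{prop}

\begin{pf}
Uniqueness follows from Lemma \ref{compare}. By translation we take $v=0$.

Suppose that $\phi_j$ is bounded and that $\psi_j=[\phi_j]_{k,0}$ exists and is unbounded. Choose $\lambda_j\to\infty$ with $\|\psi_j^{\lambda_j}-u^d\|=1$. A subsequence of $\psi_j^{\lambda_j}$ tends to some $\psi\ne u^d$ with $\deg(\psi-u^d)<k$, and $m_\psi(0)\ge k$ by Lemma \ref{semi}. This contradicts Lemma \ref{compare}. Boundedness, Lemma \ref{semi} and uniqueness give continuity.

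We prove existence by induction, starting from $[\phi]_{0,v}=\phi$. Assume it for some $k<d$ and put $\psi_\sigma=[\phi+\sigma u^k]_{k,0}$. With $\lambda^{d-k}=|\sigma|$, the rescaled polynomial $\psi_\sigma^\lambda$ tends to $[u^d\pm u^k]_{k,0}$ as $\sigma\to\pm\infty$. Comparison with $u^d$ shows that this limit has type $(k,\pm)$ at $0$. By Lemma \ref{semi}, so has $\psi_\sigma$ for large $\pm\sigma$. If $\psi_\sigma$ had multiplicity $k$ at $0$ for all $\sigma$, the same lemma would make its sign constant. Hence some $\psi_\sigma$ has multiplicity at least $k+1$.
\end{pf}

\subsection{A Rolle theorem}

For $0\le k<d$ define
\begin{equation}
D_k\phi(v)=\text{the coefficient of $u^k$ in }\phi-[\phi]_{k+1,v},
\end{equation}
and put $D_d\phi=1$. If $m_\phi(v)$ were the ordinary multiplicity of a root, this would be $\phi^{(k)}(v)/k!$. The function $D_k\phi(v)$ is continuous in $(\phi,v)$, and for $k<d$
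\begin{equation}\label{rules}
D_k(\phi+\chi)=D_k\phi+\chi_k\quad(\deg\chi\le k),\qquad
D_k\phi^\lambda(v)=\lambda^{k-d}D_k\phi(\lambda v).
\end{equation}

If $D_k\phi(v)=0$, then $[\phi]_{k,v}=[\phi]_{k+1,v}$. Otherwise Lemma \ref{compare}, applied to these two polynomials, shows that $[\phi]_{k,v}$ has type $(k,\sgn D_k\phi(v))$ at $v$. In particular,
\begin{equation}\label{type}
m_\phi(v)=\min\{k:D_k\phi(v)\ne0\},\qquad s=\sgn D_{m_\phi(v)}\phi(v).
\end{equation}

\begin{lem}\label{lin}
Let $0<\varepsilon_j=\|\psi_j-\psi\|\to0$, $(\psi_j-\psi)/\varepsilon_j\to\chi$ and $v_j\to v$. Suppose that $\psi_j$ at $v_j$ and $\psi$ at $v$ have the same type $(m,s)$, with $m\ge1$. Then along a subsequence $(v_j-v)/\varepsilon_j$ has a finite limit $\delta$. If $\delta\ne0$, then $L_{E_\psi}[\chi]$ alternates on $m$ spokes with foot $v$, starting with the sign $-s\sgn\delta$. If $\delta=0$, it alternates on $m+1$ such spokes.
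\end{lem}

\begin{pf}
We have $S_{\psi_j}-S_\psi=O(\varepsilon_j)$. The derivative of order $2\kappa-3$ of $S_\psi$ has a simple zero at $v$, and that of $S_{\psi_j}$ vanishes at $v_j$. Hence $v_j-v=O(\varepsilon_j)$. The factor in (\ref{local}) for $\psi_j$ is
\[
A_j(z)=\int_0^1\tau^{\kappa-1}G_j\big(v_j+\tau(z-v_j)\big)\,d\tau,\qquad
G_j^2=\frac{S_{\psi_j}(z)}{\eta^2(z-v_j)^{2\kappa-2}},\quad G_j(v_j)>0.
\]
So $A_j-A=O(\varepsilon_j)$ on a fixed disc about $v$. Along a subsequence, $(v_j-v)/\varepsilon_j\to\delta$ and $(A_j-A)/\varepsilon_j\to B$, with $B$ holomorphic and real on $\R$. By Proposition \ref{exist}(c),
\[
L_{E_\psi}[\chi]=\re\Big[\eta(z-v)^{\kappa-1}\big(-\kappa\delta A(z)+(z-v)B(z)\big)\Big]
\]
near $v$. The last factor is not identically zero, since $\chi\neq0$. Now apply (\ref{angular}).
\end{pf}

\begin{theo}\label{rolle}
Let $0\le k<d$. The function $D_k\phi$ is strictly increasing on every interval where $D_{k+1}\phi>0$, and strictly decreasing on every interval where $D_{k+1}\phi<0$.
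\end{theo}

\begin{pf}
Let $s=\sgn D_{k+1}\phi(v)\ne0$. Since $D_k\phi$ is continuous, it suffices to show that $D_k\phi(v')-D_k\phi(v)$ has the sign $s\sgn(v'-v)$ for $v'$ near $v$.

Let $v_j\to v$ with $v_j\ne v$, and put $\psi=[\phi]_{k+1,v}$ and $\psi_j=[\phi]_{k+1,v_j}$. For large $j$ these have type $(k+1,s)$ at $v$ and $v_j$ respectively. Also $\psi_j\ne\psi$ for large $j$, because $S_\psi$ has finitely many zeros. Along a subsequence Lemma \ref{lin} applies, with $m=k+1$ and $\deg\chi\le k$. Lemma \ref{nodal} then forces $\delta\ne0$, $\deg\chi=k$ and $\sgn\chi_k=-s\sgn\delta$. The coefficient of $u^k$ in $\psi_j-\psi$ is $D_k\phi(v)-D_k\phi(v_j)$. So the claim holds along a subsequence of every sequence $v_j$, which proves it.
\end{pf}

We say that $v$ is a zero of $D_k\phi$ of \emph{order} $l$ if $D_k\phi,\dots,D_{k+l-1}\phi$ vanish at $v$ and $D_{k+l}\phi$ does not.

\begin{cor}\label{count}
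Counted with order, $D_k\phi$ has at most $d-k$ zeros, and at most one more than $D_{k+1}\phi$. Near a zero $v$ of order $l$, the value $D_k\phi(v')$ has the sign of $(v'-v)^lD_{k+l}\phi(v)$. For $k<d$ and $|v|\to\infty$, it tends to infinity with the sign of $v^{d-k}$, uniformly for bounded $\phi$.
\end{cor}

\begin{pf}
The first two statements follow from Theorem \ref{rolle} by downward induction from $D_d\phi=1$, exactly as for ordinary derivatives. Together with (\ref{rules}) they show that $D_k(u^d)(v)$ has the sign of $v^{d-k}$. Finally $D_k\phi(v)=|v|^{d-k}D_k\phi^{|v|}(\pm1)$ and $\phi^{|v|}\to u^d$.
\end{pf}

The degree can be replaced by the sign condition of \cite{Ti,G2}. The integral formula below is of the Euler--Poisson--Darboux type used in those papers.

\begin{prop}\label{sign}
If $\phi^{(2N+1)}>0$ on $\R$, then $D_{2N+1}\phi$ has no zero. Hence for $k\le2N+1$ the function $D_k\phi$ has at most $2N+1-k$ zeros.
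\end{prop}

\begin{pf}
Let $\psi$ range over the affine space $\deg(\psi-\phi)\le2N$. Let $g$ be the genus of $E_\psi$, and put $M=\sum_vm_\psi(v)\ge2g+1$. We first show that $g\le N$ implies $M\le2N+1$.

Write $H_r-iH_y=\mu Q$. Then $Q$ is the polynomial part of $\cf_\psi'/\mu$, which is
\[
Q(z)=\frac{\sqrt\pi}{\Gamma(g+\frac32)}\int\psi^{(g+1)}\Big(\tau_0z+\sum\tau_iu_i\Big)\,d\nu(\tau).
\]
Here $\nu$ is the Dirichlet probability measure on the simplex with parameters $(1,\frac12,\dots,\frac12)$. This is checked on monomials, using the expansion \cite{Ca}
\[
(1-\zeta z)^{-1}\prod_i(1-\zeta u_i)^{-1/2}=\sum_l\frac{(g+\frac32)_l}{l!}\,\zeta^l\int\Big(\tau_0z+\sum\tau_iu_i\Big)^ld\nu .
\]
Thus $Q^{(2N-g)}>0$, and $Q$ has at most $2N-g$ real zeros.

At a point of multiplicity $m\ge1$, the polynomial $Q$ has order $m$ if the point is inside a band, and $m-1$ otherwise. If $H_\psi$ has $j$ zeros in the gaps, it has at least $g+j$ positive local maxima on $\R$, and $Q$ vanishes at each. So $Q$ has at least $M-(2g+1)-j+(g+j)=M-g-1$ real zeros. This gives $M\le2N+1$.

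The sets $\{g\le N\}$ and $\{M\le2N+1\}$ therefore coincide. The first is closed, since sign changes of $S_\psi$ persist, and it contains $\phi+C$ for large $C$. The second is open. Indeed, if $l$ zeros of $D_0\psi_j$, counted with order, tend to $v$, then by Theorem \ref{rolle} each of $D_0,\dots,D_{l-1}$ vanishes at $v$ in the limit. So $M\le2N+1$ on the whole space. Taking $\psi=[\phi]_{2N+1,v}$ gives $D_{2N+1}\phi(v)\ne0$.
\end{pf}

\subsection{Prescribed extrema}

\begin{prop}\label{davis}
Let $1\le k\le d-2$ and $n=d-1-k$. For any real numbers with $y_n<y_{n-1}>y_{n-2}<\cdots$, there is a $\phi$ such that the local extrema of $D_{k-1}\phi$, from left to right, have the values $y_0,\dots,y_n$.
\end{prop}

\begin{pf}
Let $V_k\cong\R^n$ consist of the polynomials $u^d+a_{d-2}u^{d-2}+\dots+a_ku^k$. Let $U_k\subset V_k$ be the set where $D_k\phi$ has $n+1$ distinct zeros $v_0<\dots<v_n$. By Corollary \ref{count} these zeros are sign changes and there are no others. So $U_k$ is open and the $v_i$ are continuous on it. Define two maps $\Lambda_k,\Delta_k:U_k\to(0,\infty)^n$ by
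\[
(\Lambda_k\phi)_i=\max_{[v_{i-1},v_i]}|D_k\phi|,\qquad
(\Delta_k\phi)_i=|D_{k-1}\phi(v_i)-D_{k-1}\phi(v_{i-1})| .
\]

\emph{The homotopy $(1-\sigma)\Lambda_k+\sigma\Delta_k$, $0\le\sigma\le1$, is proper.} Consider a convergent sequence of polynomials from $U_k$ whose zeros $v_i$ also converge. If the limits of $v_{i-1}$ and $v_i$ coincide, the $i$-th components of both maps tend to zero. Otherwise both have positive limits. For $\Delta_k$ this holds because the limit of $D_{k-1}\phi$ is monotone between the two points and is not constant there.

Now let the values of the homotopy at $(\phi_j,\sigma_j)$ stay in a compact subset of $(0,\infty)^n$. If $\phi_j$ is bounded, the preceding remark shows that its limit points lie in $U_k$. If it is unbounded, choose $\lambda_j\to\infty$ with $\|\phi_j^{\lambda_j}-u^d\|=1$ and pass to a limit $\phi\in V_k$, $\phi\ne u^d$. By (\ref{rules}), for each $i$ the smaller of the two $i$-th components tends to zero along the rescaled sequence. So all the $v_i$ tend to one point $v$. By Theorem \ref{rolle}, $D_l\phi(v)=0$ for $k\le l<d$, which means $[\phi]_{k,v}=(u-v)^d$. As $\phi$ has no term $u^{d-1}$, we get $v=0$ and $\phi=u^d$, a contradiction.

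Thus $\Lambda_k$ and $\Delta_k$ are proper and have the same degree. We show by downward induction that this degree is odd. For $k=d-2$ we have $D_k\phi=a_{d-2}+D_k(u^d)$, so $U_k=\{a_{d-2}<0\}$ and $\Lambda_k=-a_{d-2}$.

Suppose that the degree of $\Delta_k$ is odd. Consider the map
\[
Y(\phi,a_{k-1})=\big(D_{k-1}\phi(v_i)+a_{k-1}\big)_{i=0}^n
\]
from $U_k\times\R\subset V_{k-1}$ to the cone of sequences in the statement. The numbers $|y_i-y_{i-1}|$ and $y_n$ identify this cone with $(0,\infty)^n\times\R$. After a continuous shift of $a_{k-1}$, the map $Y$ becomes $\Delta_k\times{\rm id}$. So $Y$ is proper and of odd degree. In particular it is onto, which is the assertion for this $k$.

The set $U_{k-1}$ is the preimage under $Y$ of the orthant $y_n<0$, $y_{n-1}>0,\dots$. On it $\Lambda_{k-1}=(|y_0|,\dots,|y_n|)$. Hence $\Lambda_{k-1}$ has odd degree.
\end{pf}

\section{Bifurcation diagrams}

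For the polynomial (\ref{phi}), the rules (\ref{rules}) allow us to write
\begin{equation}
D_0\phi(v)=x-X(v,t),\qquad D_1\phi(v)=6\big(T(v)-t\big),\qquad D_2\phi(v)=K(v),
\end{equation}
where $X$, $T$ and $K$ are continuous and are determined by $f$. By (\ref{type}), the Riemann invariants $u_i(x,t)$ are the sign changes of $X(\cdot,t)-x$. So $x=X(v,t)$ is the multivalued Whitham profile. By Theorem \ref{rolle},
\begin{equation}\label{mono}
X(\cdot,t)\ \text{increases where }T<t\ \text{and decreases where }T>t .
\end{equation}
Off $\cb$ all zeros of $X(\cdot,t)-x$ have order one, so the genus is locally constant there.

\subsection{Points of gradient catastrophe}

\begin{theo}\label{curve}
Let $f$ be a polynomial with $f^{(2N+1)}<0$ on $\R$, for example one of degree $2N+1$.
\begin{itemize}
\item[(a)] $\cb$ is the continuous curve $\gamma(v)=\big(X(v,T(v)),T(v)\big)$, $v\in\R$.
\item[(b)] The gradient catastrophes occur at the local extrema $c_1<\dots<c_{2n-1}$ of $T$, and $1\le n\le N$. Their times $t_i=T(c_i)$ satisfy $t_1<t_2>t_3<\dots>t_{2n-1}$.
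\item[(c)] The catastrophes cut $\gamma$ into arcs $\Gamma_0,\dots,\Gamma_{2n-1}$, each a graph $x=x_i(t)$. Those with even $i$ are trailing edges and those with odd $i$ are leading edges.
\item[(d)] For odd $i$, the edges $\Gamma_{i-1}$ and $\Gamma_i$ are born at $\gamma(c_i)$, and the catastrophe is on a branch of odd index. For even $i$ they end there, and the branch has even index.
\item[(e)] The genus is at most one everywhere if and only if $n=1$.
\end{itemize}
\end{theo}

\begin{pf}
By (\ref{type}), $m_\phi(v)\ge2$ if and only if $t=T(v)$ and $x=X(v,t)$. This is (a).

At $\gamma(v)$ the multiplicity of $v$ is two plus the order of $K$ at $v$. By Corollary \ref{count} it is odd exactly when $K$ changes sign at $v$, that is, when $T$ has an extremum. The sign $s$ is $+$ at a minimum and $-$ at a maximum, and it determines the parity of the branch. By Proposition \ref{sign}, $K$ has at most $2N-1$ zeros. It is negative near $-\infty$ and positive near $+\infty$, and $T\to+\infty$ at both ends. Between consecutive extrema $T$ is strictly monotone, and the type is $(2,\sgn K)$ except at finitely many points. This proves (b), (c) and (d).

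If $n=1$, then by (\ref{mono}) the function $X(\cdot,t)$ has at most two extrema, so $g\le1$. If $n\ge2$, then $X(\cdot,t_2)$ increases on an interval $[a,a']$ with $a<c_2<a'$. For $t$ slightly less than $t_2$ it has a maximum followed by a minimum near $c_2$, with values between $X(a,t)$ and $X(a',t)$. Since $X\to\mp\infty$ as $v\to\pm\infty$, a level between these two extreme values is crossed at least five times. So $g\ge2$ there.
\end{pf}

Statement (d) proves, in every degree, a rule that was observed numerically in \cite{G1} for the family (\ref{family}).

The first catastrophe occurs at the Burgers breaking time:
\begin{equation}\label{first}
\min_i t_i=\min_u\big(-f'(u)/6\big).
\end{equation}
Indeed, up to that time $\phi'\ge0$, so (\ref{g0}) holds. Before it there is no point with $m\ge2$, and at that time there is one with $m\ge3$.

\subsection{Crossings of edges}

The next lemma is a finite-difference form of the ordering of the Whitham speeds, proved by Levermore \cite{Le}.

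\begin{lem}\label{order}
If $v<v'$, $t<t'$ and $X(v',t)\ge X(v,t)$, then $X(v',t')>X(v,t')$.
\end{lem}

\begin{pf}
Otherwise choose $x,x'$ with $X(v,t)\le x\le X(v',t)$ and $X(v',t')\le x'\le X(v,t')$. Let $\phi$ and $\psi$ correspond to $(x,t)$ and $(x',t')$. Then $\phi-\psi$ is linear with positive slope. Put $w=H_\phi-H_\psi$.

Since $D_0\phi(v)\ge0\ge D_0\psi(v)$, we have $\partial_yH_\phi(v)=0$ and $H_\psi(v)=0$. So $w(v)\ge0$ and $w_y(v)\ge0$. If one of these is positive, then $w>0$ on a vertical spoke at $v$. If both vanish, both multiplicities are positive, and $w$ takes both signs on spokes at $v$, as in the proof of Lemma \ref{compare}. Thus $w>0$ on some spoke at $v$. In the same way $w<0$ on some spoke at $v'$. This contradicts Lemma \ref{nodal} with $k=1$.
\end{pf}

\begin{theo}\label{cross}
Consecutive arcs meet only at their common end. Elsewhere the leading one has the larger $x$. For $j\ge i+2$, the difference $x_j(t)-x_i(t)$ has at most one zero, and it is negative before that zero and positive after it. Hence $\gamma$ crosses itself at most $(n-1)(2n-1)\le(N-1)(2N-1)$ times.
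\end{theo}

\begin{pf}
Let $J_i$ be the parameter interval of $\Gamma_i$, and let $v_i(t)\in J_i$ solve $T(v)=t$. By (\ref{mono}), $X(\cdot,t)$ is strictly monotone between $v_i(t)$ and $v_{i+1}(t)$. This gives the statement on consecutive arcs. It also shows that $x_i(t)$ is the minimum of $X(\cdot,t)$ on $J_i$ for even $i$, and the maximum for odd $i$.

Let $j\ge i+2$, $t<t'$ and $x_j(t)\ge x_i(t)$. Choose
\[
v=\begin{cases}v_i(t),&i\text{ even},\\ v_i(t'),&i\text{ odd},\end{cases}\qquad
v'=\begin{cases}v_j(t'),&j\text{ even},\\ v_j(t),&j\text{ odd}.\end{cases}
\]
Then $X(v,t)\le x_i(t)\le x_j(t)\le X(v',t)$. By Lemma \ref{order},
\[
x_i(t')\le X(v,t')<X(v',t')\le x_j(t').
\]
Finally, $2n$ arcs form $(n-1)(2n-1)$ nonconsecutive pairs.
\end{pf}

Call the diagram \emph{simple} if $\sum_v(m_\phi(v)-1)^+\le2$ at every $(x,t)$. In a simple diagram each crossing involves exactly two arcs, and each catastrophe has $m=3$ and lies on no further arc. Following \cite{G1}, a crossing is called a double leading edge, a double trailing edge or a leading-trailing edge, according to the two arcs involved. Let $\delta_{LL}$, $\delta_{TT}$ and $\delta_{LT}$ be their numbers.

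\begin{theo}\label{formula}
For every $f$, the diagram of $f+\sigma u^2$ is simple for all but countably many $\sigma$. In a simple diagram
\begin{equation}
\delta_{LL}+\delta_{TT}-\delta_{LT}=n-1 .
\end{equation}
\end{theo}

\begin{pf}
Fix types $(m_i,s_i)$, $i=1,\dots,l$, with $m_i\ge2$ and $\sum(m_i-1)\ge3$. Consider the set of $(\psi,v_1,\dots,v_l)$ such that $\deg(\psi+f)\le2$, $v_1>\dots>v_l$, and $\psi$ has type $(m_i,s_i)$ at $v_i$.

Suppose that one point of this set is a limit of others. Lemma \ref{lin} gives a nonzero $\chi$ of degree at most two such that $L_{E_\psi}[\chi]$ alternates on $m_i$ spokes at each $v_i$. It then alternates on at least $1+\sum(m_i-1)\ge4$ spokes, against Lemma \ref{nodal}. So all points of the set are isolated, and the set is countable. This proves the first statement.

For the second, put
\[
I(t)=\sum_{i<j}(-1)^{i+j}\sgn\big(x_j(t)-x_i(t)\big),
\]
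summing over the arcs that exist at time $t$. For very negative $t$ we have $I=0$. For large $t$ only $\Gamma_0$ and $\Gamma_{2n-1}$ remain, and $I=-1$ by (\ref{mono}). By Theorem \ref{cross}, $I$ jumps by $2(-1)^{i+j}$ at a crossing of $\Gamma_i$ and $\Gamma_j$. Near a catastrophe, the terms pairing its two arcs with any third arc cancel. The pair itself contributes $-1$ after a birth and $+1$ before an extinction. So $I$ jumps by $-1$ at each catastrophe, and
\[
2(\delta_{LL}+\delta_{TT}-\delta_{LT})-(2n-1)=-1 .
\]
\end{pf}

\subsection{Sharpness of the bounds}

\begin{theo}\label{sharp}
Let $N\ge1$.
\begin{itemize}
\item[(a)] Every sequence $t_1<t_2>t_3<\dots>t_{2N-1}$ is the sequence of times of gradient catastrophe of some $f$ of degree $2N+1$. This $f$ is decreasing if all $t_i\ge0$.
\item[(b)] There is a decreasing $f$ of degree $2N+1$ whose diagram is simple, has $2N-1$ catastrophes, and has
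\[
\delta_{LL}=\delta_{TT}=\tfrac12N(N-1),\qquad\delta_{LT}=(N-1)^2 .
\]
The total number of crossings is then $(N-1)(2N-1)$.
\end{itemize}
\end{theo}

\begin{pf}
(a) For $N=1$ shift the time. For $N\ge2$ apply Proposition \ref{davis} with $k=2$ and the values $6t_i$, and take $f=-\phi$. Monotonicity follows from (\ref{first}).

(b) Proposition \ref{davis} with $k=1$ gives an $f$ for which $X(\cdot,0)$ has $2N$ extrema, with values $-1,1,\dots,-1,1$. Then $T$ changes sign $2N$ times. So $n=N$, and every arc contains the time $t=0$ in its interior, with $x_i(0)=(-1)^{i+1}$. Any two arcs of equal parity thus cross at $t=0$. It remains to treat $j\ge i+3$ with $i+j$ odd.

Let $i$ be even, so that $x_j(0)>x_i(0)$. Both arcs exist from the time $\tau=\max(t_{i+1},t_j)<0$. If $\tau=t_{i+1}$, then $x_i(\tau)=x_{i+1}(\tau)>x_j(\tau)$, because $\Gamma_{i+1}$ and $\Gamma_j$ cross at $t=0$. If $\tau=t_j$, then $x_j(\tau)=x_{j-1}(\tau)<x_i(\tau)$, because $\Gamma_i$ and $\Gamma_{j-1}$ cross at $t=0$. So $\Gamma_i$ and $\Gamma_j$ cross in $(\tau,0)$.

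Let $i$ be odd, so that $x_j(0)<x_i(0)$. The same argument gives $x_j(\tau)>x_i(\tau)$ at $\tau=\min(t_{i+1},t_j)>0$.

Thus all nonconsecutive arcs cross, at interior points of both arcs. The $2N-1$ catastrophes and all these crossings are sign changes of continuous functions, so they persist for $f+\sigma u^2$ with small $\sigma$. By Theorem \ref{formula} we can choose $\sigma$ so that the diagram is simple. A shift of time makes the data decreasing.
\end{pf}

\subsection{Diagrams for quintic data}

A translation of $u$ shears the $(x,t)$ plane, and linear terms of $f$ translate it. So every quintic reduces to
\[
f=-(u^5+\alpha u^3+\beta u^2).
\]
For a monic quintic $\phi=\sum\phi_ku^k$ the reduced coefficients are
\begin{equation}\label{ab}
\alpha=\phi_3-\tfrac25\phi_4^2,\qquad\beta=\phi_2-\tfrac35\phi_3\phi_4+\tfrac4{25}\phi_4^3 .
\end{equation}
For $\alpha<0$ put $b=\beta|\alpha|^{-3/2}$, which is invariant under scaling, and let
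\[
b_1=-\sqrt{\frac{343}{250}},\qquad b_2=-\sqrt{\frac{81}{1715}},\qquad
b_3=\sqrt{\frac7{625}},\qquad b_4=\sqrt{\frac{15}{98}} .
\]

\begin{theo}\label{quintic}
If $\alpha\ge0$, or if $b\notin(b_1,b_4)$, there is one catastrophe and no crossing, and $g\le1$. Otherwise there are three catastrophes. The domain of genus two is then bounded, and it ends at an extinction on the $u_2$ branch of the one-phase solution. Its shape is as follows.
\begin{itemize}
\item[(i)] For $b_1<b\le b_2$ it is a triangle that starts at the later birth. This birth is on the $u_3$ branch of the one-phase solution if $b<b_2$, and on the leading edge if $b=b_2$. The third vertex is a double trailing edge.
\item[(ii)] For $b_2<b<b_3$ it is a quadrilateral that starts at a leading-trailing edge. The other two vertices are a double leading edge and a double trailing edge. Both births occur in the zero-phase solution.
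\item[(iii)] For $b_3\le b<b_4$ it is a triangle that starts at the later birth. This birth is on the $u_1$ branch of the one-phase solution if $b>b_3$, and on the trailing edge if $b=b_3$. The third vertex is a double leading edge.
\end{itemize}
There are no other crossings.
\end{theo}

\begin{pf}
\emph{Four explicit solutions.} In each row below, $\re\cf_\phi$ satisfies (\ref{V1}), as one sees from the signs on the two half-axes. The first column lists the positive multiplicities from left to right.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|l|c|c|c|c}
 & & $(\phi_4,\phi_3,\phi_2)$ & $\alpha$ & $\beta$ & $b$\\ \hline
$4,1$ & $\cf_\phi'=C_5z^{1/2}(z+1)^4$ & $(\frac{40}9,\frac{160}{21},\frac{128}{21})$ & $-\frac{160}{567}$ & $-\frac{128}{729}$ & $b_1$\\
$3,2$ & $\cf_\phi=B_5z^{7/2}(z-1)^2$ & $(-\frac{20}{11},\frac{80}{99},0)$ & $-\frac{560}{1089}$ & $-\frac{320}{3993}$ & $b_2$\\
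$2,3$ & $\cf_\phi'=C_5z^{5/2}(z+1)^2$ & $(\frac{20}9,\frac{80}{63},0)$ & $-\frac{400}{567}$ & $\frac{320}{5103}$ & $b_3$\\
$1,4$ & $\cf_\phi=B_5z^{3/2}(z-1)^4$ & $(-\frac{40}{11},\frac{160}{33},-\frac{640}{231})$ & $-\frac{160}{363}$ & $\frac{3200}{27951}$ & $b_4$
\end{tabular}
\end{center}
The entries follow from (\ref{ab}) and the ratios $B_k/B_{k-1}=2k/(2k+1)$, $C_k/C_{k-1}=2k/(2k-1)$.

Conversely, suppose that a quintic has points of multiplicities $3$ and $2$. By Corollary \ref{count} it has no other point of positive multiplicity, so its genus is zero. After moving $u_1$ to the origin and scaling, (\ref{local}) forces the second or the third row.

\emph{The number of catastrophes.} We have $D_3\phi=\alpha+D_3(u^5)$, where $D_3(u^5)(v)$ is a positive multiple of $v^2$ on each half-axis. If $\alpha\ge0$, then $K$ is strictly increasing and $n=1$.

Let $\alpha=-1$. Then $D_3\phi$ has two zeros $v_-<v_+$. We can write $K=b+K_0$, where $K_0$ does not depend on $b$, has a maximum at $v_-$ and a minimum at $v_+$, and has no other extremum. So $K$ changes sign three times if $-K_0(v_-)<b<-K_0(v_+)$, and once otherwise. The two ends of this interval are the only values of $b$ that admit a point of multiplicity four. By the table they are $b_1$ and $b_4$.

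\emph{The crossings.} Let $b_1<b<b_4$ and $\tau=\max(t_1,t_3)$. Genus two occurs only for $\tau<t<t_2$, where the profile has the four extrema $x_0<x_1>x_2<x_3$. The domain of genus two is
\[
\max(x_0,x_2)<x<\min(x_1,x_3).
\]
At $t_2$ we have $x_0<x_1=x_2<x_3$. By Theorem \ref{cross}, each of the differences $x_2-x_0$, $x_3-x_1$ and $x_3-x_0$ vanishes after $\tau$ if and only if it is negative at $\tau$. Put $h(b)=x_3(\tau)-x_0(\tau)$, a continuous function of $b$. At the time $\tau$:
\begin{itemize}
\item if $t_1\ge t_3$, then $x_0=x_1>x_2$, so $x_2-x_0<0$ and $x_3-x_1=h$;
\item if $t_3\ge t_1$, then $x_3=x_2<x_1$, so $x_3-x_1<0$ and $x_2-x_0=h$.
\end{itemize}
Consequently $h<0$ gives three crossings, and the later birth lies outside the existing oscillatory zone. The pair $\Gamma_0,\Gamma_3$ crosses first, since $x_0<x_3$ at the other two crossings. This is case (ii). If $h\ge0$, we obtain case (i) when $t_1>t_3$ and case (iii) when $t_3>t_1$. Note also that $t_1=t_3$ implies $h<0$.

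\emph{The sign of $h$.} If $h=0$, a catastrophe lies on another arc, so $b=b_2$ or $b=b_3$. As $b\downarrow b_1$, the points $c_1$ and $c_2$ tend to $v_-$, while $c_3$ tends to a point $c^*>v_-$. In the limit $T$ decreases on $(-\infty,c^*]$, so $t_1>t_3$ for $b$ near $b_1$. Let $v^*>c^*$ be the point where the limiting $T$ returns to the value $T(v_-)$. By (\ref{mono}),
\[
h\to X\big(v^*,T(v_-)\big)-X\big(v_-,T(v_-)\big)>0 .
\]
In the same way $t_3>t_1$ and $h>0$ for $b$ near $b_4$.

Hence $t_1=t_3$ for some $b$, and $h<0$ there. It follows that $h$ is negative on $(b_2,b_3)$, zero at $b_2$ and $b_3$, and positive on the two outer intervals. Where $h\ge0$ the difference $t_1-t_3$ cannot vanish. So it is positive on $(b_1,b_2]$ and negative on $[b_3,b_4)$.
\end{pf}

\begin{rem}\rm
For the family (\ref{family}) we have $\alpha=1-2c^2/5$ and $\beta=c(4c^2-15)/25$. When $5/2<c^2<15/4$, the invariant $b$ has the sign of $-c$, and
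\[
10\,b^2=(q+1)(q-2)^2,\qquad q=\frac5{2c^2-5}>2 .
\]
The values $b_1,b_2,b_3,b_4$ correspond to $c\approx1.782$, $1.885$, $-1.909$, $-1.856$. These are the numbers $\nu_3,\nu_4,\nu_1,\nu_2$ of \cite{G1}. Both ends $c^2=15/4$ of the family give $b=0$. So the first and the last diagrams of that paper belong to the single case (ii).
\end{rem}

\subsection{Conclusion}

For polynomial data, the bifurcation diagram of the Whitham equations is governed by one function $T(v)$, the time at which the value $v$ lies on an edge. A nonlinear Rolle theorem bounds the number of extrema of $T$, and a comparison of solutions bounds the number of crossings. Both bounds are sharp in every degree, and the possible times of catastrophe are completely described. For quintic data the classification of diagrams is complete. For $N\ge3$ we have not determined which of the plane curves allowed by Theorems \ref{curve}, \ref{cross} and \ref{formula} actually occur. All statements concern the Whitham solution selected by the variational conditions. We do not address the convergence of KdV solutions to it.

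\begin{thebibliography}{99}
\bibitem{BR} V. S. Buyarov, E. A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, Sb. Math. 190 (1999), 791--802.
\bibitem{Ca} B. C. Carlson, \emph{Special Functions of Applied Mathematics}, Academic Press, 1977.
\bibitem{Da} C. Davis, Extrema of a polynomial, Amer. Math. Monthly 64 (1957), 679--680.
\bibitem{Du} B. Dubrovin, Functionals of the Peierls--Fr\"ohlich type and the variational principle for the Whitham equations, Amer. Math. Soc. Transl. Ser. 2, 179 (1997), 35--44.
\bibitem{FB} Fr. Fabricius-Bjerre, On the double tangents of plane closed curves, Math. Scand. 11 (1962), 113--116.
\bibitem{FFM} H. Flaschka, M. G. Forest, D. W. McLaughlin, Comm. Pure Appl. Math. 33 (1980), 739--784.
\bibitem{G1} T. Grava, Bifurcation diagram of a one-parameter family of dispersive waves, arXiv:solv-int/9707011.
\bibitem{G2} T. Grava, From the solution of the Tsarev system to the solution of the Whitham equations, arXiv:nlin/0007016.
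\bibitem{G3} T. Grava, Whitham equations, Bergmann kernel and Lax--Levermore minimizer, Acta Appl. Math. 82 (2004), 1--86.
\bibitem{GT} T. Grava, F.-R. Tian, The generation, propagation, and extinction of multiphases in the KdV zero-dispersion limit, Comm. Pure Appl. Math. 55 (2002), 1569--1639.
\bibitem{GP} A. V. Gurevich, L. P. Pitaevskii, JETP Letters 17 (1973), 193--195.
\bibitem{K} I. M. Krichever, Funct. Anal. Appl. 22 (1988), 200--213.
\bibitem{LL} P. D. Lax, C. D. Levermore, The small dispersion limit of the Korteweg--de Vries equation I--III, Comm. Pure Appl. Math. 36 (1983), 253--290, 571--593, 809--830.
\bibitem{Le} C. D. Levermore, Comm. Partial Differential Equations 13 (1988), 495--514.
\bibitem{LY} R. Lyu, Z. Ye, 2D thin obstacle problem with data at infinity, arXiv:2201.01465.
\bibitem{MOR} A. Mart\'{\i}nez-Finkelshtein, R. Orive, E. A. Rakhmanov, Phase transitions and equilibrium measures in random matrix models, arXiv:1302.3647.
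\bibitem{PSU} A. Petrosyan, H. Shahgholian, N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Amer. Math. Soc., 2012.
\bibitem{P} G. V. Potemin, Uspekhi Mat. Nauk 43, no. 5 (1988), 211--212.
\bibitem{SY} O. Savin, H. Yu, Half-space solutions with $7/2$ frequency in the thin obstacle problem, arXiv:2109.06399.
\bibitem{Ti} F.-R. Tian, Comm. Pure Appl. Math. 46 (1993), 1093--1129.
\bibitem{Ts} S. P. Tsarev, Soviet Math. Dokl. 31 (1985), 488--491.
\bibitem{V} S. Venakides, Comm. Pure Appl. Math. 38 (1985), 125--155.
\end{thebibliography}

\end{document}
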